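\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,indentfirst}

\newcommand{\dem}{\noindent{\bf Proof: }}
\newcommand{\fim}{\hfill$\square$\vskip 1pc}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lema}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{obs}[theorem]{Remark}

\begin{document}

\title{Stable rank one and the exchange property for simple partial skew group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a field and let a countable amenable group $G$ act partially, by clopen sets, on the Cantor set $X$. We show that if the partial skew group ring $C(X,K)\rtimes_\alpha G$ is simple, then it is either purely infinite or has Bass stable rank one. The second case occurs exactly when there is an invariant probability measure. No completion is taken and the action need not be free. The same dichotomy holds for amenable partial actions of arbitrary countable groups, for much more general commutative coefficient rings, and for simple Steinberg algebras of amenable Hausdorff groupoids. In the essentially free case we prove that $C(X,K)\rtimes_\alpha G$ is an exchange ring whose finitely generated one-sided ideals are generated by two elements. Applications to Kumjian--Pask algebras and to topological dynamics are given.
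\end{abstract}

\section{Introduction}

Gon\c{c}alves, \"Oinert and Royer \cite{GOR} proved that a partial skew group ring $R_0\rtimes_\alpha G$ over a commutative ring (with local units in the relevant ideals) is simple precisely when $R_0$ is $G$-simple and maximal commutative. Their criterion covers two families, Leavitt path algebras and the rings coming from partial actions on compact spaces by clopen sets. The simple rings in the first family are well understood. Each is purely infinite or locally matricial, and each is an exchange ring (see \cite{AAS,APS}). Nothing comparable has been available for the second family. The Leavitt dichotomy fails there, as it does for Kumjian--Pask algebras \cite{ACHR}.

Much more is known after completion. Putnam \cite{Pu} showed that the C*-crossed product of a minimal homeomorphism of the Cantor set has stable rank one. Stable rank one and real rank zero were later obtained for free minimal $\Z^d$-actions on the Cantor set \cite{Ph} and for minimal almost finite groupoids \cite{Su,ABBL1}. Further results on stable rank are in \cite{LN,BGK}. These proofs use norm approximation, and they say nothing about the dense subring $C(X,\mathbb C)\rtimes_\alpha G$. That subring is often finitely generated, and it contains the group algebra.

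Our goal is to show that the algebraic forms of both properties hold before any completion, over every field. For a simple ring $R=C(X,K)\rtimes_\alpha G$ coming from an amenable partial action on the Cantor set, we prove the following.
\begin{itemize}
\item If there is an invariant probability measure, then $R$ has Bass stable rank one. Otherwise $R$ is purely infinite (Theorem \ref{main}).
\item If the action is essentially free, then $R$ is an exchange ring, and each finitely generated one-sided ideal of $R$ has two generators (Theorem \ref{main2}).
\end{itemize}
Both statements are also proved for Steinberg algebras and for more general coefficient rings. To our knowledge, stable rank one and the exchange property are new even for minimal subshifts over $\Z$. One consequence is that, when there is an invariant measure, finitely generated projective $R$-modules are classified by $K_0(R)$.

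The idea of reducing stable rank one to a statement about two-sided zero divisors is due to R{\o}rdam \cite{Ro}, and it also underlies \cite{LN,BGK}. We replace the analytic part of that method by an exact factorization into units and idempotents. To do without freeness we adapt a lemma of Petridis \cite{Pe} from additive combinatorics. The one deep result needed for the two main theorems is the recent theorem that amenability implies dynamical comparison \cite{GL,LMW}.

Section 2 contains the ring theory and Section 3 the dynamics. The main theorems are proved in Section 4. In Section 5 we apply them to Kumjian--Pask algebras. In Section 6 we turn to topological dynamics, where we obtain a characterization of amenable groups and show that two of our hypotheses cannot be dropped.

We now fix terminology. Rings are unital, except in Section 5. A ring $R$ has \emph{stable rank one} if, whenever $a\in R$ and $I$ is a right ideal with $aR+I=R$, the coset $a+I$ contains a unit. It is an \emph{exchange ring} if for every $a\in R$ there is an idempotent $e\in aR$ with $1-e\in(1-a)R$. The exchange property passes to corners, matrix rings and finite products \cite{Ni}.

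We write $z\precsim z'$ if $z=xz'y$ for some $x,y\in R$. For idempotents, $p\precsim q$ means that $p=\pi\iota$ for some $\iota\in qRp$ and $\pi\in pRq$. Equivalently, $pR$ is isomorphic to a direct summand of $qR$. A simple ring is \emph{purely infinite} if it is not a division ring and $1\precsim z$ for every $z\neq0$ (see \cite[Theorem 1.6]{AGP}).

Groupoids are second countable, Hausdorff and ample, with source map $s$ and range map $r$. Except in Section 5, the unit space is the Cantor set $X$. We put $\G_x=s^{-1}(x)$, and for $Y\subseteq X$ and $S\subseteq\G$ we put
\[
\widetilde Y=r^{-1}(Y),\qquad S(Y)=r\big(S\cap s^{-1}(Y)\big).
\]
A \emph{bisection} will always mean a compact open subset of $\G$ on which $r$ and $s$ are injective. We denote by $M(\G)$ the weak*-compact set of probability measures $\mu$ on $X$ with $\mu(s(E))=\mu(r(E))$ for all bisections $E$. We call $\G$ \emph{essentially free} if the set of points with nontrivial isotropy is null for every $\mu\in M(\G)$.

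The groupoid $\G$ is \emph{amenable} \cite{AR} if, for every compact $L\subseteq\G$ and $\delta>0$, there is a continuous compactly supported $\omega:\G\to[0,\infty)$ such that
\begin{equation}\label{amen}
\sum_{r(\gamma)=y}\omega(\gamma)=1\quad(y\in X),\qquad
\sum_{r(\gamma)=s(\eta)}|\omega(\eta\gamma)-\omega(\gamma)|\le\delta\quad(\eta\in L).
\end{equation}
A partial action $\theta=(\{X_g\},\{\theta_g\})$ of a countable group $G$ on $X$ by clopen sets gives the groupoid $\{(g,x):x\in X_{g^{-1}}\}$, with $s(g,x)=x$ and $r(g,x)=\theta_g(x)$. We call $\theta$ amenable if this groupoid is amenable. That is always the case when $G$ is amenable \cite{RW}. Finally, $C(X,K)$ denotes the locally constant functions from $X$ to a field $K$, and $\mathcal C(X)$ the continuous complex-valued functions on $X$.

\section{Stable rank one, pure infiniteness and the exchange property}\label{sec2}

In this section $R$ is a nonzero ring and $\B$ is an atomless Boolean algebra of commuting idempotents of $R$, containing $1$. We assume the following two conditions.
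\begin{itemize}
\item[(C1)] For every nonzero $z\in R$ there is a nonzero $p\in\B$ with $p\precsim z$.
\item[(C2)] For every $c\in R$ and every nonzero $q\in\B$ there are $0=y_0\le y_1\le\dots\le y_n=1$ and $h_0,\dots,h_n$ in $\B$ such that, for all $j$,
\[
y_j-y_{j-1}\precsim q,\qquad h_j\precsim q,\qquad (1-y_j)cy_j\in h_jR.
\]
\end{itemize}
Thus (C2) asks that $c$ be block triangular, with small blocks, up to a small error at each cut. The errors need not have a small sum.

\begin{theorem}\label{abs1}
If {\rm(C1)} and {\rm(C2)} hold, then $R$ is simple, and it either has stable rank one or is purely infinite.
\end{theorem}

Let $z\ne0$. By (C1) and (C2), the identity is a sum of elements of $\B$, each of which is $\precsim z$. Hence $R$ is simple. Multiplying these elements by a given nonzero $q\in\B$, we also see that
\begin{equation}\label{small}
\text{there is a nonzero $p\in\B$ with $p\le q$ and $p\precsim z$.}
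\end{equation}

We need three lemmas. The first is known (see \cite{KL} and the references there).

\begin{lema}\label{prod}
Let $a$ be a product of units and idempotents, and let $I$ be a right ideal with $aR+I=R$. Then $a+I$ contains a unit.
\end{lema}

\dem The claim is clear for units. If $a$ is idempotent, write $1-a=az+i$ with $i\in I$. Then $a+i(1-a)=1-az(1-a)$ is a unit.

Suppose that the claim holds for $a_1$ and $a_2$, for all right ideals, and that $a_1a_2R+I=R$. Choose a unit $u\in a_1+I$. Then $a_2R+u^{-1}I=R$, so there is a unit $v\in a_2+u^{-1}I$. Now $uv\in a_1a_2+I$.
\fim

\begin{lema}\label{align}
Let $I$ be a nonzero right ideal and let $0\ne q\in\B$. There are a unit $u$ and a nonzero $p\le q$ in $\B$ such that $up\in I$.
\end{lema}

\dem Take $0\neq m\in I$ and write $q=q_1+q_2$ with $q_1,q_2\in\B$ nonzero and orthogonal. We cannot have $q_1m=m=q_2m$, so we may assume that $(1-q_1)m\ne0$. By \eqref{small} there is a nonzero $p\le q_1$ in $\B$ of the form $p=x(1-q_1)my$. Put $z=myp\in I$ and $x'=px(1-q_1)$. Then $x'z=p$ and $x'p=0$. The elements $t=(p-pz)x'$ and $t'=(1-p)z$ have square zero, and
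\[
(1+t)z=z+p-pz=(1+t')p.
\]
So we may take $u=(1+t)^{-1}(1+t')$.
\fim

The next lemma is the heart of the proof. The idea is to compute the linear map $c$ in place, one block at a time, using the corner that $c$ annihilates as working memory.

\begin{lema}\label{gap}
If $qc=cq=0$ for some nonzero $q\in\B$, then $c$ is a product of units and idempotents.
\end{lema}

\dem Split $q$ into three nonzero pieces $q_1,q_2,q_3\in\B$. Applying \eqref{small} twice, choose a nonzero $e\le q_1$ in $\B$ with $e\precsim q_2$ and $e\precsim q_3$. Put $w=q_2+q_3$. After shrinking $q$ we may assume that $q=e+w$.

Let $f\precsim w$ be an idempotent orthogonal to $w$, say $f=\pi\iota$ with $\iota\in wRf$ and $\pi\in fRw$. For every $d\in R$, direct multiplication gives
\begin{equation}\label{step}
(1+fd)(1-w)=(1-w)\,(1+\pi)\,(1-f)\,\big(1+\iota(1+d)(1-w)\big)\,(1-w).
\end{equation}
Both $\pi$ and $\iota(1+d)(1-w)$ have square zero. So the left side of \eqref{step} is a product of units and idempotents.

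Apply (C2) to $c$ and $e$, and multiply the resulting chain by $1-q$. Since $c=(1-q)c(1-q)$, we obtain $0=y_0\le\dots\le y_n=1-q$ and $h_j\precsim e$ such that
\[
p_j:=y_j-y_{j-1}\precsim e,\qquad m_j:=(1-y_j)cy_j\in h_jR.
\]
Write $h_j=\pi_j\iota_j$ with $\iota_j\in eRh_j$ and $\pi_j\in h_jRe$, and define
\[
T_j=y_jc+(1-q-y_j)+\iota_jm_j.
\]
As $m_0=m_n=0$, we have $T_0=1-q$ and $T_n=c$. Moreover $wT_j=0$ for all $j$.

Fix $j\ge1$. The left ideal $RT_{j-1}$ contains
\[
(1-q-y_{j-1})T_{j-1}=1-q-y_{j-1}\qquad\text{and}\qquad \pi_{j-1}T_{j-1}=m_{j-1}.
\]
It therefore contains $p_j$, as well as
\begin{align*}
(1-y_{j-1})c&=m_{j-1}+(1-y_{j-1})c\,(1-q-y_{j-1}),\\
m_j&=(1-y_j)m_{j-1}+(1-y_j)c\,p_j.
\end{align*}
In particular it contains $p_jc$. Hence it contains
\[
T_j-T_{j-1}=p_jc-p_j+\iota_jm_j-\iota_{j-1}m_{j-1}.
\]
This difference also lies in $fR$, where $f=p_j+e$. So for some $d\in R$ we have
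\[
T_j=(1+fd)T_{j-1}=(1+fd)(1-w)T_{j-1}.
\]
The idempotent $f$ is orthogonal to $w$, and $f\precsim q_2+q_3=w$. The lemma now follows from \eqref{step} by induction on $j$.
\fim

\begin{proposition}\label{QB}
If $a,b\in R$ satisfy $ab\ne1$ and $ba\ne1$, then $a+(1-ab)R$ contains a unit.
\end{proposition}

\dem Let $I=(1-ab)R$. By Lemma \ref{align} there are a unit $u$ and a nonzero $p\in\B$ with $up\in(1-ba)R$. Since $a(1-ba)=(1-ab)a$, we get $aup\in I$. By the same lemma there are a unit $v$ and a nonzero $q\le p$ in $\B$ with $vq\in I$. Hence
\[
a'=(1-vqv^{-1})\,a\,(1-upu^{-1})
\]
belongs to $a+I$, and in particular $a'R+I=R$. The element $v^{-1}a'u=(1-q)v^{-1}au(1-p)$ is annihilated by $q$ on both sides. By Lemma \ref{gap}, $a'$ is a product of units and idempotents. By Lemma \ref{prod}, the coset $a'+I=a+I$ contains a unit.
\fim

Proposition \ref{QB} shows that $R$ is a QB-ring in the sense of \cite{APP}. The step from there to the dichotomy is of a familiar kind, and we give it directly.

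\vskip 1pc
\noindent{\bf Proof of Theorem \ref{abs1}: }
Suppose first that every one-sided invertible element of $R$ is a unit. If $aR+I=R$, choose $b$ with $1-ab\in I$. Either $a$ is a unit or Proposition \ref{QB} applies. So $R$ has stable rank one.

Otherwise $R\cong R\oplus P$ for a nonzero projective right module $P$. By simplicity $R$ is a summand of some $P^k$, so $R\cong R\oplus R\oplus N$ for some $N$. Let $0\neq q\in\B$ and put $Q=(1-q)R\oplus R\oplus N$. Then $Q\cong R\oplus N\oplus Q$, and so
\[
R\cong qR\oplus Q\cong(qR\oplus R\oplus N)\oplus Q.
\]
Thus there are idempotents $f,f'$ with $fR\cong qR$, $f'R\cong qR\oplus R\oplus N$ and $(1-f)R\cong(1-f')R$. Choose $a\in(1-f')R(1-f)$ and $b\in(1-f)R(1-f')$ with $ab=1-f'$ and $ba=1-f$. Proposition \ref{QB} gives a unit $u\in a+f'R$.

Since $(1-f')u=a$, left multiplication by $u$ maps the right annihilator $fR$ of $a$ onto the right annihilator $f'R$ of $1-f'$. Hence $qR\cong f'R$, and $1\precsim q$. By (C1), $R$ is purely infinite.
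\fim

For the exchange property we need a further condition, an exact counterpart of the tracial approximation used in \cite{Ph}.
\begin{itemize}
\item[(C3)] For every $a\in R$ and every nonzero $q\in\B$ there are an exchange subring $B\supseteq\B$ and an element $h\in\B$ with $h\precsim q$ and $(1-h)a\in B$.
\end{itemize}

\begin{theorem}\label{abs2}
If {\rm(C1)}, {\rm(C2)} and {\rm(C3)} hold, then $R$ is an exchange ring.
\end{theorem}

\dem Purely infinite simple rings are exchange rings \cite{Ara}, so we may assume that $R$ has stable rank one. Let $a\in R$, $I_1=aR$ and $I_2=(1-a)R$. If $I_1\cap I_2=0$, then $a$ is idempotent and we are done. Otherwise, by Lemma \ref{align}, we may replace $a$ by a conjugate and assume that $I_1\cap I_2$ contains a nonzero $q\in\B$.

Write $q=q_1+q_2$ with $q_1,q_2\in\B$ nonzero and orthogonal. By \eqref{small} and (C3) there are $B$ and $h$ with $h\precsim q_1$, $h\precsim q_2$ and $(1-h)a\in B$. Put $a'=(1-q)(1-h)a(1-q)$. Since $q\in I_1\cap I_2$ and $h$ commutes with $q$, we have
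\[
a'\in I_1+hR,\qquad 1-q-a'\in I_2+hR.
\]
The exchange property of $(1-q)B(1-q)$ gives orthogonal idempotents $e_1,e_2$ with sum $1-q$ and $e_i\in I_i+hR$. Therefore
\[
R=I_1+e_2R+hR=I_2+e_1R+hR.
\]
Let $f=e_1+q_1$, so that $1-f=e_2+q_2$. As $hR$ is a quotient of both $q_1R$ and $q_2R$, there are surjections $(1-f)R\to R/I_1$ and $fR\to R/I_2$. Their direct sum is a surjection $\phi:R\to R/I_1\oplus R/I_2$.

The natural map $\rho:R\to R/I_1\oplus R/I_2$ is also onto, because $I_1+I_2=R$. Write $\phi(1)=\rho(t)$. Then $tR+\ker\rho=R$, so $\phi(1)=\rho(u)$ for some unit $u$. The first coordinate of $\rho(uf)=\phi(f)$ is zero, which means that $uf\in I_1$. Likewise $u(1-f)\in I_2$. So $e=ufu^{-1}$ satisfies $e\in I_1$ and $1-e\in I_2$.
\fim

\section{Almost invariant clopen sets}\label{sec3}

In this section $\G$ is minimal and amenable. Every orbit is infinite, so each point has a clopen neighbourhood with any prescribed number of disjoint translates. Hence each point has clopen neighbourhoods whose measure is as small as we like, uniformly over $M(\G)$.

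We quote the following theorem. It is due to Glasner and Liu \cite{GL} for actions of amenable groups. In general it follows from the almost unperforation theorem of Liu, Ma and Wu \cite{LMW} together with \cite[Theorem A]{ABBL2}. See also \cite{ET}.

\begin{theorem}[Comparison]\label{comp}
Let $U,V\subseteq X$ be clopen, with $V\ne\emptyset$, and suppose that $\mu(U)<\mu(V)$ for all $\mu\in M(\G)$. (This is no condition if $M(\G)$ is empty.) Then there is a bisection $E$ with $s(E)=U$ and $r(E)\subseteq V$.
\end{theorem}

Finitely many translates of $V$ cover $X$. So, given $V$, the theorem applies to every $U$ whose measure is uniformly small enough.

We shall pass from finite sets to measures by averaging. For $\mu\in M(\G)$ and a Borel function $F\ge0$ on $\G$, invariance gives
\begin{equation}\label{mtp}
\int\sum_{s(\gamma)=x}F(\gamma)\,d\mu(x)=\int\sum_{r(\gamma)=y}F(\gamma)\,d\mu(y).
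\end{equation}

\begin{lema}\label{avg}
Let $\mu\in M(\G)$, let $L\subseteq\G$ be compact open and let $\delta>0$. There are finite sets $D=D(x,t)\subseteq\G_x$, for $x\in X$ and $t>0$, such that
\[
\E\,|D\cap\widetilde Y|=\mu(Y)\ \text{ for all Borel }Y\subseteq X,\qquad \E\,|LD\setminus D|\le\delta.
\]
Here $\E$ denotes the integral with respect to $d\mu(x)\,dt$.
\end{lema}

\dem Write $L$ as a union of $N$ bisections, and choose $\omega$ as in \eqref{amen} for $L$ and $\delta/N$. Put $D(x,t)=\{\gamma\in\G_x:\omega(\gamma)>t\}$. The first assertion is \eqref{mtp} for $F=\omega1_{\widetilde Y}$. If $E$ is one of the $N$ bisections, then
\[
\int_0^\infty|ED\setminus D|\,dt=\sum_{\gamma\in\G_x,\ r(\gamma)\in s(E)}\max\{\omega(\gamma)-\omega(E\gamma),0\}.
\]
By \eqref{mtp} and \eqref{amen}, the integral of this over $x$ is at most $\delta/N$.
\fim

A \emph{tower} $T$ is a union of pairwise disjoint bisections $E_1,\dots,E_k$ with a common source, called its base. Its \emph{fibres} are the sets $T_y=T\cap\G_y$, for $y$ in the base. It is a \emph{Rokhlin tower} if the sets $r(E_i)$ are pairwise disjoint. Every nonempty finite $Z\subseteq\G_x$ is a fibre of a tower, and of a Rokhlin tower if $r$ is injective on $Z$. Since $\G$ is Hausdorff, the function $y\mapsto|C\cap\G_y|$ is locally constant for every compact open $C\subseteq\G$.

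The next result makes no assumption on the isotropy. Its proof follows Petridis \cite{Pe} in choosing finite sets that expand no more than any of their subsets. Such sets can be joined without loss, however they overlap.

\begin{proposition}\label{chain}
Let $S\supseteq X$ be a compact open subset of $\G$ and let $\eps>0$. There are clopen sets $\emptyset=Y_0\subseteq Y_1\subseteq\dots\subseteq Y_n=X$ such that, for all $j$ and all $\mu\in M(\G)$,
\[
\mu(Y_j\setminus Y_{j-1})\le\eps,\qquad \mu\big(S(Y_j)\setminus Y_j\big)\le\eps.
\]
\end{proposition}

\dem For a finite set $Z\subseteq\G_x$ put $\varphi(Z)=|SZ|-(1+\eps)|Z|$. Then
\[
\varphi(Z\cup Z')+\varphi(Z\cap Z')\le\varphi(Z)+\varphi(Z').
\]
Call $Z$ \emph{tight} if $\varphi(Z)\le\varphi(Z')$ for all $Z'\subseteq Z$. If $Z$ is tight, the inequality above gives $\varphi(Z\cup Z')\le\varphi(Z')$ for every finite $Z'\subseteq\G_x$. By induction,
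\begin{equation}\label{pet}
|SZ|\le(1+\eps)|Z|\quad\text{for every finite union $Z$ of tight subsets of $\G_x$.}
\end{equation}
Right translates of tight sets are tight.

Call a clopen set \emph{good} if it has measure at most $\eps$ for all $\mu\in M(\G)$ and is of the form $r(T)$, where $T$ is a tower all of whose fibres are tight. Let $W$ be the union of all good sets. If $Z$ is tight and nonempty, take a tower having $Z$ as a fibre and shrink its base. By local constancy, this shows that $r(Z)\subseteq W$.

{\it Step 1: $\mu(W)=1$ for all $\mu\in M(\G)$.}

Given a finite $D\subseteq\G_x$, let $Z$ minimize $\varphi$ among the subsets of $D$. Then $Z$ is tight, and
\[
-\eps|Z|\le\varphi(Z)\le\varphi(D)=|SD\setminus D|-\eps|D|.
\]
Hence $|D\setminus\widetilde W|\le|D\setminus Z|\le|SD\setminus D|/\eps$. Lemma \ref{avg} now gives $\mu(X\setminus W)\le\delta/\eps$ for every $\delta>0$.

{\it Step 2: If $Y$ is a finite union of good sets, then $\mu(S(Y))\le(1+\eps)\mu(Y)$.}

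Let $C$ be the union of the towers involved, and put $L=CC^{-1}S^{-1}$. Let $D\subseteq\G_x$ be finite, and let $\gamma\in D$ satisfy $r(\gamma)\in S(Y)$. Then $\gamma=\eta\gamma'$ with $\eta\in S$ and $r(\gamma')\in Y$. Choose a fibre $T_y$ of one of the towers and $\zeta\in T_y$ with $r(\zeta)=r(\gamma')$. The set $T_y\zeta^{-1}\gamma'\subseteq\G_x$ is tight, contains $\gamma'$, and lies in $\widetilde Y\cap L\gamma$.

Let $Z$ be the union of these tight sets, one for each such $\gamma$. By \eqref{pet},
\[
|D\cap\widetilde{S(Y)}|\le|SZ|\le(1+\eps)|Z|\le(1+\eps)\big(|D\cap\widetilde Y|+|LD\setminus D|\big).
\]
Now apply Lemma \ref{avg} and let $\delta\to0$.

By Step 1 and the compactness of $M(\G)$, there are good sets $U_1,\dots,U_{n-1}$ whose union has measure greater than $1-\eps$ for every $\mu\in M(\G)$. Put $Y_j=U_1\cup\dots\cup U_j$ for $j<n$, and $Y_n=X$. By Step 2 this chain has the required properties.
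\fim

In the essentially free case one can tile. Results of this kind go back to Ornstein and Weiss \cite{OW} (see also \cite{KS,ET}). We include a proof of the version that we need.

\begin{proposition}\label{tile}
Suppose that $\G$ is essentially free. Let $S=S^{-1}\supseteq X$ be compact open and let $\eps>0$. There are Rokhlin towers $T_1,\dots,T_n$ with pairwise disjoint ranges such that, for the compact open subgroupoid $\K=X\cup\bigcup_iT_iT_i^{-1}$, the clopen set $r(S\setminus\K)$ has measure at most $\eps$ for all $\mu\in M(\G)$.
\end{proposition}

\dem Write $S$ as a union of $N$ bisections and put $\eps'=\eps/(2N)$. There are countably many Rokhlin towers. List them as $T^1,T^2,\dots$, with each one repeated infinitely often.

Put $Y_0=X$. Given $Y_{i-1}$, let $T_i$ be the (possibly empty) restriction of $T^i$ to the clopen set of those base points whose fibre $Z$ satisfies
\begin{equation}\label{adm}
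r(Z)\subseteq Y_{i-1},\qquad |(SZ\setminus Z)\cap\widetilde Y_{i-1}|\le\eps'|Z|.
\end{equation}
Set $Y_i=Y_{i-1}\setminus r(T_i)$ and $H_i=Y_{i-1}\cap r(ST_i\setminus T_i)$. By \eqref{mtp}, $\mu(H_i)\le\eps'\mu(r(T_i))$ for all $\mu\in M(\G)$.

Let $Y=\bigcap_iY_i$, and suppose that $\mu(Y)>0$ for some $\mu\in M(\G)$. By Lemma \ref{avg} there are a point $x$ with trivial isotropy and a finite $D\subseteq\G_x$ with $|SD\setminus D|<\eps'|D\cap\widetilde Y|$. The set $Z=D\cap\widetilde Y$ is a fibre of a Rokhlin tower, and $(SZ\setminus Z)\cap\widetilde Y\subseteq SD\setminus D$. As $SZ$ is finite, \eqref{adm} holds for all large $i$. So $r(Z)$ is eventually removed, which contradicts $r(Z)\subseteq Y$.

Thus $\mu(Y)=0$ for all $\mu\in M(\G)$. By compactness there is an $n$ with $\mu(Y_n)<\eps'$ for all $\mu\in M(\G)$. The set $H=Y_n\cup H_1\cup\dots\cup H_n$ then has measure at most $2\eps'$.

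Suppose that $\eta\in S$ has neither its source nor its range in $H$. Inverting $\eta$ if necessary, we have $s(\eta)\in r(T_i)$ and $r(\eta)\in r(T_j)$ with $i\le j\le n$. Write $s(\eta)=r(\zeta)$ with $\zeta\in T_i$. Then $\eta\zeta\in ST_i$ has its range in $Y_{i-1}\setminus H_i$. Hence $\eta\zeta\in T_i$, and $\eta\in\K$. It follows that $r(S\setminus\K)\subseteq S(H)$, which has measure at most $2N\eps'=\eps$.
\fim

\section{The dichotomy for simple partial skew group rings}\label{sec4}

We treat two kinds of rings together.
\begin{itemize}
\item[(A)] Let $\theta$ be a topologically free partial action of a countable group $G$ on $X$ by clopen sets, with groupoid $\G$. Let $R_0$ be any commutative ring whose idempotents contain a copy $\{1_U\}$ of the Boolean algebra of clopen subsets of $X$, with $1_X=1$. Let $\alpha$ be a partial action of $G$ on $R_0$ with domains $1_{X_g}R_0$, such that $\alpha_g(1_U)=1_{\theta_g(U)}$ for all clopen $U\subseteq X_{g^{-1}}$. We put $R=R_0\rtimes_\alpha G$.
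\item[(B)] Let $R=K\G$ be the Steinberg algebra of $\G$ over a field $K$, and put $R_0=C(X,K)$.
\end{itemize}
In (A) one may take $R_0=C(X,K)$ or $R_0=\mathcal C(X)$. For these two rings, topological freeness is automatic when $R$ is simple. Indeed, if $\theta_g$ with $g\ne1$ fixes a nonempty clopen set $U$ pointwise, then $1_U\delta_g$ commutes with $R_0$, contrary to \cite[Theorem 2.3]{GOR}. One may also take $R_0=\mathcal C(Y)$ for a compact extension $Y\to X$ of any dimension.

Each bisection $E$ determines an element $u_E\in R$. In (B) it is the characteristic function of $E$. In (A), if $E=\bigsqcup_g\{g\}\times U_g$, it is $\sum_g1_{\theta_g(U_g)}\delta_g$. In both cases $u_Eu_F=u_{EF}$ and $u_ER_0=R_0u_E$. Every element of $R$ is a finite sum $\sum_ia_iu_{E_i}$ with $a_i\in R_0$, and we say that it is \emph{carried by} any set containing all the $E_i$.

\begin{theorem}\label{main}
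Let $R$ be as in {\rm(A)} or {\rm(B)}. Suppose that $R$ is simple and that $\G$ is amenable. If $M(\G)\ne\emptyset$, then $R$ has stable rank one. If $M(\G)=\emptyset$, then $R$ is purely infinite.
\end{theorem}

\dem In case (A), $R_0$ is $G$-simple by \cite[Theorem 2.3]{GOR}. Hence $\G$ is minimal, because a proper nonempty invariant open set $O$ would give the proper nonzero invariant ideal $\bigcup_{U\subseteq O}1_UR_0$. In case (B), $\G$ is minimal and effective by \cite{CE}. In both cases the points with trivial isotropy are dense, by Baire's theorem. We apply Section \ref{sec2} with $\B=\{1_U:U\text{ clopen}\}$.

{\it Step 1: Condition {\rm(C1)} holds.}

Let $z\neq0$. In case (B), choose a bisection $E$ on which $z$ is a nonzero constant $\lambda$. Then $z'=\lambda^{-1}zu_{E^{-1}}$ equals $1$ on $r(E)$. If $U$ is a small enough clopen neighbourhood of a point of $r(E)$ with trivial isotropy, then $1_Uz'1_U=1_U$.

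In case (A), after multiplying $z$ on the right by a suitable $1_{X_g}\delta_g$, we may assume that its coefficient $z_1$ at the identity is nonzero. For every nonzero $f\in R_0$, $G$-simplicity gives a finite set $F\subseteq G$ and elements $c_g\in R_0$ with
\begin{equation}\label{full}
1=\sum_{g\in F}c_g\,\alpha_g(f1_{X_{g^{-1}}}).
\end{equation}
Let $C$ be the closed set of points all of whose clopen neighbourhoods $U$ satisfy $z_11_U\ne0$. By \eqref{full} with $f=z_1$, finitely many translates of $C$ cover $X$. So $C$ has nonempty interior, and it contains a point with trivial isotropy. A small enough clopen neighbourhood $U$ of that point satisfies $1_Uz1_U=z_11_U\ne0$.

Now apply \eqref{full} to $f=z_11_U$. Fix a point $x$ with trivial isotropy and let $F'=\{g\in F:x\in X_g\}$. Choose a clopen neighbourhood $V$ of $x$ that is contained in $X_g$ for $g\in F'$ and is disjoint from $X_g$ for $g\in F\setminus F'$. Take it so small that the sets $V_g=\theta_{g^{-1}}(V)$, $g\in F'$, are pairwise disjoint. Then
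\[
\Big(\sum_{g\in F'}c_g1_V\delta_g\Big)\,f\,\Big(\sum_{g\in F'}1_{V_g}\delta_{g^{-1}}\Big)=1_V\sum_{g\in F}c_g\,\alpha_g(f1_{X_{g^{-1}}})=1_V.
\]
Thus $1_V\precsim f\precsim z$.

{\it Step 2: Condition {\rm(C2)} holds.}

If $E$ is a bisection with $s(E)=U$ and $r(E)\subseteq V$, then $1_U=u_{E^{-1}}1_Vu_E$. So, by Theorem \ref{comp}, for each nonzero $q\in\B$ there is an $\eps>0$ such that
\begin{equation}\label{cmp}
1_U\precsim q\quad\text{whenever }\mu(U)\le\eps\text{ for all }\mu\in M(\G).
\end{equation}
Let $c\in R$ be carried by a compact open set $S\supseteq X$. Then $c1_Y\in1_{S(Y)}R$ for every clopen $Y$. Take the sets $Y_j$ given by Proposition \ref{chain}, and put $y_j=1_{Y_j}$ and $h_j=1_{S(Y_j)\setminus Y_j}$. These satisfy (C2).

{\it Step 3: Deciding between the two alternatives.}

If $M(\G)=\emptyset$, then \eqref{cmp} gives $1\precsim q$ for all nonzero $q\in\B$. By (C1), $R$ is purely infinite.

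Let $\mu\in M(\G)$. By Theorem \ref{abs1} it is enough to show that $R$ is not purely infinite. Suppose that it is, and take $p\in\B\setminus\{0,1\}$. There are left invertible elements $a_1\in pR$ and $a_2\in(1-p)R$. Hence the map $(v_1,v_2)\mapsto a_1v_1+a_2v_2$ is injective on $N^2$ for every left $R$-module $N$. Let $a_1$ and $a_2$ be carried by a compact open set $S\supseteq X$.

Given $x\in X$, choose a maximal ideal $\mathfrak m$ of $R_0$ containing $1_U$ for all clopen $U\not\ni x$. Put $k=R_0/\mathfrak m$ and $N=R\otimes_{R_0}k$. This right $k$-vector space has a basis $\{v_\gamma:\gamma\in\G_x\}$, where $v_\gamma=u_E\otimes1$ for any bisection $E\ni\gamma$. Each $a_i$ maps $v_\gamma$ into the span of the $v_{\gamma'}$ with $\gamma'\in S\gamma$. Counting dimensions, we get $2|D|\le|SD|$ for every finite $D\subseteq\G_x$. Lemma \ref{avg} then gives $1=\E|D|\le\E|SD\setminus D|\le\delta$ for every $\delta>0$, which is absurd.
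\fim

Modules whose endomorphism rings have stable rank one cancel from direct sums \cite{Ev}. This gives the following.

\begin{corollary}\label{canc}
In Theorem \ref{main}, suppose that $M(\G)\ne\emptyset$. If $P$ is a finitely generated projective $R$-module, then $M\oplus P\cong N\oplus P$ implies $M\cong N$ for all modules $M$ and $N$. In particular, two finitely generated projective modules are isomorphic if and only if they have the same class in $K_0(R)$.
\end{corollary}

\begin{theorem}\label{main2}
In Theorem \ref{main}, suppose in addition that $\G$ is essentially free.
\begin{enumerate}
\item[\rm(i)] If $R_0$ is an exchange ring, then so is $R$.
\item[\rm(ii)] If $R_0$ is von Neumann regular, then every finitely generated one-sided ideal of $R$ is generated by two elements.
\end{enumerate}
Both conclusions hold when $R_0=C(X,K)$.
\end{theorem}

\dem Let $a_1,\dots,a_k\in R$ be carried by a compact open set $S=S^{-1}\supseteq X$, and let $0\neq q\in\B$. Choose $\eps$ as in \eqref{cmp} and $\K$ as in Proposition \ref{tile}. Put $H=r(S\setminus\K)=s(S\setminus\K)$ and $h=1_H$. Then $h\precsim q$. The elements $(1-h)a_i$ and $a_i(1-h)$ belong to the subring $B\supseteq\B$ of all elements carried by $\K$.

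Each Rokhlin tower $E_1\cup\dots\cup E_m$ used to define $\K$ gives matrix units $u_{E_iE_j^{-1}}$ in $B$, and their diagonal sum is central in $B$. It follows that $B$ is a finite product of matrix rings over rings of the form $1_VR_0$. So $B$ is an exchange ring, respectively a regular ring, if $R_0$ is. In case (i) this proves (C3), and Theorem \ref{abs2} applies.

For (ii), let $I=\sum_ia_iR$, and partition $1$ into nonzero elements $q_1,\dots,q_k\in\B$. By \eqref{small} we may choose $q$ with $q\precsim q_i$ for all $i$. Write $h=\pi_i\iota_i$ with $\iota_i\in q_iRh$ and $\pi_i\in hRq_i$. The element $z=\sum_ia_i\pi_i\in I$ satisfies $z\iota_i=a_ih$. Since $B$ is regular, $\sum_ia_i(1-h)B=eB$ for some $e\in B$. Therefore $I=eR+zR$. Left ideals are treated symmetrically.
\fim

\begin{obs}\rm
Let $\G$ be amenable with $K\G$ simple, and let $A$ be any simple $K$-algebra. Then $A\otimes_KK\G$ is also purely infinite or of stable rank one. Indeed, Step 2 is unchanged. For (C1), the argument of Step 1 gives $d\otimes1_U\precsim z$ with $d\ne0$ and $U\ne\emptyset$. Write $1=\sum_{i=1}^kx_idy_i$, and choose a Rokhlin tower $E_1\cup\dots\cup E_k$ with nonempty base $V$ and range inside $U$. Then
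\[
1\otimes1_V=\Big(\sum_ix_i\otimes u_{E_i^{-1}}\Big)(d\otimes1_U)\Big(\sum_iy_i\otimes u_{E_i}\Big).
\]
Taking $K\G=\bigotimes_{n\geq1}M_2(K)$, we obtain an algebraic version of R{\o}rdam's dichotomy \cite{Ro} for simple C*-algebras tensored with a UHF algebra.
\end{obs}

\section{Leavitt path algebras and Kumjian--Pask algebras}

In this section the unit space need not be compact, and rings need not be unital. A simple ring is then called purely infinite if every nonzero right ideal contains an infinite idempotent.

\begin{theorem}\label{nonunital}
Let $\G$ be an amenable, second countable, Hausdorff ample groupoid such that $R=K\G$ is simple. Then either $R$ is purely infinite, or $R$ is the directed union of its corners $1_UR1_U$, with $U$ compact open in the unit space, and all of these have stable rank one.
\end{theorem}

\dem For $U\ne\emptyset$, the corner $1_UR1_U$ is the simple Steinberg algebra of the amenable groupoid $\G|_U$. By minimality, $U$ is finite or a Cantor set. In the first case the corner is a matrix algebra over $K$, and in the second Theorem \ref{main} applies.

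Suppose that one such corner is purely infinite, and let $0\ne z\in R$. By simplicity, some $xzy$ is a nonzero element of that corner, so $1_U\precsim z$. Then $zR$ contains an idempotent equivalent to the infinite idempotent $1_U$. So $R$ is purely infinite.
\fim

The Kumjian--Pask algebra of a countable row-finite $k$-graph without sources is the Steinberg algebra of its path groupoid \cite{CP}, and this groupoid is amenable \cite{KP}. For $k=1$ one obtains Leavitt path algebras. For $k\geq2$ there are simple Kumjian--Pask algebras that are neither purely infinite nor locally matricial \cite{ACHR}. Theorem \ref{nonunital} identifies the part of the Leavitt dichotomy that holds in every rank.

\begin{corollary}
A simple Kumjian--Pask algebra of a countable row-finite $k$-graph without sources is either purely infinite or a directed union of unital corners of stable rank one.
\end{corollary}

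\section{Partial topological dynamics}

We first return to the rings of \cite[Section 4]{GOR}.

\begin{theorem}\label{dyn}
Let a countable amenable group $G$ act partially on the Cantor set by clopen sets, minimally and topologically freely. Let $R$ be $\mathcal C(X)\rtimes_\alpha G$ or $C(X,K)\rtimes_\alpha G$. Then $R$ is simple, and it is purely infinite or has stable rank one. If the action is global, then $R$ has stable rank one. If the action is free, then $R$ is an exchange ring.
\end{theorem}

\dem Simplicity follows from \cite[Theorems 2.3 and 4.1]{GOR}, and a global action of an amenable group has an invariant probability measure. The ring $\mathcal C(X)$ is an exchange ring: given $f$, take $e=1_U$ for a clopen set $U$ that contains $f^{-1}(1)$ and misses $f^{-1}(0)$. Now apply Theorems \ref{main} and \ref{main2}.
\fim

\begin{example}\rm
Let $X$ be an infinite minimal subshift and $R=C(X,K)\rtimes_\alpha\Z$. This is a finitely generated simple algebra, of quadratic growth when $X$ is Sturmian \cite{Ne}. It contains $K[\Z]$. It is not von Neumann regular, since $1-\delta_1$ is neither a unit nor a zero divisor. Nevertheless $R$ is an exchange ring of stable rank one. When $K$ is finite, $R$ is even finitely generated as a ring.
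\end{example}

Theorem \ref{main2}(ii) is an analogue of Stafford's theorem on the Weyl algebras \cite{St}. In our setting it characterizes amenability.

\begin{theorem}
Let a countable group $G$ act freely and minimally on the Cantor set, preserving a probability measure $\mu$. Let $K$ have characteristic zero and put $R=C(X,K)\rtimes_\alpha G$. The following are equivalent.
\begin{enumerate}
\item[\rm(a)] $G$ is amenable.
\item[\rm(b)] Every finitely generated right ideal of $R$ is generated by two elements.
\item[\rm(c)] For some $k$, every finitely generated right ideal of $R$ is generated by $k$ elements.
\end{enumerate}
\end{theorem}

\dem Theorem \ref{main2} shows that (a) implies (b), and (b) trivially implies (c).

Assume (c), and let $M$ be a finitely generated submodule of $R^n$. Choose $k$ elements of $M$ whose first coordinates generate the first projection of $M$. Then $M$ is generated by these elements together with a finitely generated submodule of $0\oplus R^{n-1}$. By induction, $M$ has $nk$ generators.

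Suppose that $G$ is not amenable. By Bartholdi's theorem \cite{Ba}, there is an $n$ such that $(KG)^{n+1}$ embeds in $(KG)^n$ as a right module. Hence so does $(KG)^{nk+1}$. As $R$ is a free left $KG$-module, $R^{nk+1}$ embeds in $R^n$. So $R^{nk+1}$ is a quotient, and thus a direct summand, of $R^{nk}$.

The matrices expressing this involve only finitely many elements of $K$, so we may assume that $K\subseteq\mathbb C$. The same relation then holds over the finite von Neumann algebra $L^\infty(X,\mu)\rtimes G$, which is impossible.
\fim

We close with two examples. The first shows that Theorem \ref{main} needs idempotents in the coefficient ring.

\begin{example}\rm
Let $\sigma$ be the automorphism $x\mapsto x+1$ of $L=\mathbb Q(x)$. The ring $R=L\rtimes\Z=L[z^{\pm1};\sigma]$ is simple, and its units are the elements $z^nc$ with $c\in L^\times$. Let $I=(z^2-1)R$. The module $R/I$ has the right $L$-basis $1,z$. It is generated by $a=1+zx$, because $a$ and $az\equiv(x-1)+z$ are linearly independent. Every unit of $R$ maps into $L$ or $zL$. Hence $a+I$ contains no unit, and $R$ does not have stable rank one.
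\end{example}

The second example, modelled on the algebras of Goodearl \cite{Go}, shows that essential freeness cannot be dropped from Theorem \ref{main2}(i).

\begin{example}\rm
Let $X=\prod_{n\ge1}\{1,\dots,n4^n\}$, let $\sigma_n$ be an $n$-cycle on the $n$th factor, and let $\sigma=\prod_n\sigma_n$. Let $\G$ be the semidirect product of the tail equivalence relation by $\Z$, acting through $\sigma$. This groupoid is amenable and minimal, and it preserves the uniform product measure. The points whose $n$th coordinate is moved by $\sigma_n$ for all large $n$ are dense and have trivial isotropy. So $R=K\G$ is simple \cite{CE} and has stable rank one.

Let $z\in R$ be the unit implementing $\sigma$, and let $P_n\in M_{N_n}(K)$ be the permutation matrix of $\sigma_1\times\dots\times\sigma_n$. Then $R$ is the increasing union of the rings $M_{N_n}(K[t_n^{\pm1}])$, where $z=P_nt_n$. The matrix $1-P_n$ has rank at most $N_n\sum_j4^{-j}\le N_n/3$.

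Suppose that there is a $\lambda\in K\setminus\{0,1\}$ and that $R$ is an exchange ring. Then there is an idempotent $e\in(1-z)R$ with $1-e\in(z-\lambda)R$, and these relations hold at some finite stage $n$. Setting $t_n=1$ shows that $e$ has rank at most $N_n/3$. Setting $t_n=\lambda$ shows that $1-e$ has rank at most $N_n/3$. This is a contradiction, since the rank of an idempotent matrix over $K[t_n^{\pm1}]$ is the same at every point. So $R$ is not an exchange ring when $K\ne\mathbb F_2$.
\end{example}

\begin{thebibliography}{99}
\small

\bibitem{AAS} G. Abrams, P. Ara and M. Siles Molina, \emph{Leavitt path algebras}, Lecture Notes in Math. 2191, Springer, 2017.

\bibitem{AR} C. Anantharaman-Delaroche and J. Renault, \emph{Amenable groupoids}, Monogr. Enseign. Math. 36, Geneva, 2000.

\bibitem{Ara} P. Ara, The exchange property for purely infinite simple rings, Proc. Amer. Math. Soc. 132 (2004).

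\bibitem{ABBL1} P. Ara, C. B\"onicke, J. Bosa and K. Li, Strict comparison for C*-algebras arising from almost finite groupoids, Banach J. Math. Anal. 14 (2020).

\bibitem{ABBL2} P. Ara, C. B\"onicke, J. Bosa and K. Li, The type semigroup, comparison, and almost finiteness for ample groupoids, Ergodic Theory Dynam. Systems 43 (2023).

\bibitem{AGP} P. Ara, K. R. Goodearl and E. Pardo, $K_0$ of purely infinite simple regular rings, K-Theory 26 (2002).

\bibitem{APP} P. Ara, G. K. Pedersen and F. Perera, An infinite analogue of rings with stable rank one, J. Algebra 230 (2000).

\bibitem{ACHR} G. Aranda Pino, J. Clark, A. an Huef and I. Raeburn, Kumjian--Pask algebras of higher-rank graphs, Trans. Amer. Math. Soc. 365 (2013).

\bibitem{APS} G. Aranda Pino, E. Pardo and M. Siles Molina, Exchange Leavitt path algebras and stable rank, J. Algebra 305 (2006).

\bibitem{Ba} L. Bartholdi, Amenability of groups is characterized by Myhill's theorem (with an appendix by D. Kielak), J. Eur. Math. Soc. 21 (2019).

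\bibitem{BGK} J. Bell, S. Geffen and D. Kerr, Stable rank one in nonnuclear crossed products, arXiv:2511.20132.

\bibitem{CE} L. O. Clark and C. Edie-Michell, Uniqueness theorems for Steinberg algebras, arXiv:1403.4684.

\bibitem{CP} L. O. Clark and Y. E. P. Pangalela, Kumjian--Pask algebras of finitely aligned higher-rank graphs, J. Algebra 482 (2017).

\bibitem{ET} G. Elek and \'A. Tim\'ar, The almost finite--purely infinite dichotomy for minimal amenable ample groupoids, arXiv:2610.06713.

\bibitem{Ev} E. G. Evans, Krull--Schmidt and cancellation over local rings, Pacific J. Math. 46 (1973).

\bibitem{GL} E. Glasner and C. Liu, Comparison and almost finiteness for actions of amenable groups, arXiv:2609.23702.

\bibitem{GOR} D. Gon\c{c}alves, J. \"Oinert and D. Royer, Simplicity of partial skew group rings and maximal commutativity, arXiv preprint, June 2013.

\bibitem{Go} K. R. Goodearl, Notes on a class of simple C*-algebras with real rank zero, Publ. Mat. 36 (1992).

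\bibitem{KS} D. Kerr and G. Szab\'o, Almost finiteness and the small boundary property, Comm. Math. Phys. 374 (2020).

\bibitem{KL} D. Khurana and T. Y. Lam, Ring elements of stable range one, arXiv:2404.13251.

\bibitem{KP} A. Kumjian and D. Pask, Higher rank graph C*-algebras, New York J. Math. 6 (2000).

\bibitem{LN} C. G. Li and Z. Niu, Stable rank of $\mathrm C(X)\rtimes\Gamma$, arXiv:2008.03361.

\bibitem{LMW} C. Liu, X. Ma and J. Wu, Groupoid strict comparison for ample groupoids: fiberwise supramenability and topological amenability, arXiv:2610.08511.

\bibitem{Ne} V. Nekrashevych, Growth of \'etale groupoids and simple algebras, Internat. J. Algebra Comput. 26 (2016).

\bibitem{Ni} W. K. Nicholson, Lifting idempotents and exchange rings, Trans. Amer. Math. Soc. 229 (1977).

\bibitem{OW} D. S. Ornstein and B. Weiss, Entropy and isomorphism theorems for actions of amenable groups, J. Analyse Math. 48 (1987).

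\bibitem{Pe} G. Petridis, New proofs of Pl\"unnecke-type estimates for product sets in groups, Combinatorica 32 (2012).

\bibitem{Ph} N. C. Phillips, Crossed products of the Cantor set by free minimal actions of $\Z^d$, Comm. Math. Phys. 256 (2005).

\bibitem{Pu} I. F. Putnam, On the topological stable rank of certain transformation group C*-algebras, Ergodic Theory Dynam. Systems 10 (1990).

\bibitem{RW} J. Renault and D. P. Williams, Amenability of groupoids arising from partial semigroup actions and topological higher rank graphs, Trans. Amer. Math. Soc. 369 (2017).

\bibitem{Ro} M. R{\o}rdam, On the structure of simple C*-algebras tensored with a UHF-algebra, J. Funct. Anal. 100 (1991).

\bibitem{St} J. T. Stafford, Module structure of Weyl algebras, J. London Math. Soc. 18 (1978).

\bibitem{Su} Y. Suzuki, Almost finiteness for general \'etale groupoids and its applications to stable rank of crossed products, Int. Math. Res. Not. (2020).

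\end{thebibliography}

\end{document}
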